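\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\newcommand{\RHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\Dqc}{D_{qc}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[On adjunction counits for Fourier-Mukai transforms]
{On adjunction counits for Fourier-Mukai transforms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anno and Logvinenko that the
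adjunction counits of a Fourier-Mukai transform are induced by an explicit
morphism of kernels: restriction to the diagonal, followed by evaluation and
trace. We work in their generality, that of separated schemes of finite type
over a field and unbounded complexes. The projection formula and base change
are used as universal properties, which reduces the theorem to two short
identities. The same argument yields their second description of the counits,
for kernels pushed forward from a closed subscheme, without compactifying the
ambient schemes.
\end{abstract}

\maketitle

\section{Introduction}

Most of the functors between derived categories which occur in algebraic
geometry are Fourier-Mukai transforms. One often needs to know that a natural
transformation between two of them comes from a morphism of their kernels.
A spherical twist \cite{ST01}, for instance, is meant to be the cone of an
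adjunction counit, and cones can be taken of morphisms of kernels but not, in
general, of natural transformations. The passage from kernels to functors is
neither full nor faithful \cite{CS12}, so a lift of the counit has to be
constructed.

Let $X_1$ and $X_2$ be separated schemes of finite type over a field, with
$X_2$ proper. Let $E$ be a perfect complex on $X_1\times X_2$ and let
$\Phi_E\colon\Dqc(X_1)\to\Dqc(X_2)$ be the transform with kernel $E$. Write
$p$ for the projection $X_1\times X_2\to X_1$ and $\omega$ for $p^!\OO_{X_1}$.
The left adjoint of $\Phi_E$ is the transform $\Psi_F$ in the opposite
direction with kernel $F=E^\vee\otimes\omega$. The composition $\Psi_F\Phi_E$
has for its kernel the convolution $Q$ of $E$ and $F$
\cite[Prop.~1.3]{Muk81}. Anno and Logvinenko proved in
\cite[Theorem 3.1]{AL12} that the counit $\Psi_F\Phi_E\to\id$ is induced, up
to isomorphism, by
\begin{equation}\label{eqn-intro}
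Q\xrightarrow{\text{ restriction to the diagonal }}
\Delta_*p_*(E\otimes E^\vee\otimes\omega)
\xrightarrow{\text{ evaluation }}\Delta_*p_*\omega
\xrightarrow{\text{ trace }}\Delta_*\OO_{X_1}.
\end{equation}
Their proof cuts the counit into three pieces and, using four compatibility
lemmas, repeatedly replaces each piece by an isomorphic one. The isomorphisms
which accumulate between the pieces then have to be composed and identified.
This computation occupies the appendix of \cite{AL12}.

In this paper we give a proof in which no such isomorphisms arise. Informally,
if direct images are written as integrals, the two functors to be compared
send $A$ to
\[
\int_y\Bigl(\int_x A(x)\,E(x,y)\Bigr)F(x',y)
\qquad\text{and}\qquad
\int_x A(x)\Bigl(\int_y E(x,y)\,F(x',y)\Bigr).
\]
Each of these has a \emph{universal} map to the common integrand. They are
therefore uniquely isomorphic, and we never need a formula for the
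isomorphism. It remains to see that the counit and \eqref{eqn-intro} both
begin by setting $x=x'$ in the integrand, and this can be checked on each side
separately. Evaluation and trace take no part in the check. We treat their
composition as an arbitrary morphism $p_*(E\otimes F)\to\OO_{X_1}$, with $E$
and $F$ arbitrary as well.

To make this precise we use maps between complexes which live on different
schemes, as recalled in Section \ref{section-preliminaries}. This language is
not new. It is Grothendieck's language of cartesian and cocartesian arrows
\cite[Exp.~VI]{SGA1}. Shulman \cite[\S17]{Shu08} uses unique factorization
through such arrows to construct the associativity and unit isomorphisms of
bicategories of kernel type, and this is the closest precedent for our method.
Related coherence theorems are proved by Malkiewich and Ponto \cite{MP18} and,
without tensor products, by Reich \cite{Rei13}. We use no theorem from these
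papers.

There is another known approach to such statements. One constructs a
bicategory of kernels together with a $2$-functor to categories, proves that
$E$ and $F$ are adjoint in it, and uses that $2$-functors preserve
adjunctions. See C\u{a}ld\u{a}raru and Willerton \cite{CW10} for smooth
projective varieties, Polishchuk \cite[\S2.5]{Pol11} for adjoint kernels over
a base, \cite{AL17} for DG enhancements, and \cite{LZ22,HM24,Sch25} for
six-functor formalisms. This gives more than the statement above. Its last
step is immediate, but the first two are not, and the resulting counit must
still be identified with \eqref{eqn-intro}. Our proof needs no associativity
of convolution, no unit or triangle identities for kernels, and no
enhancement.

The main theorem and its analogue for right adjoints,
\cite[Theorems 3.1 and 3.2]{AL12}, are proved in Section
\ref{section-compact}. The rest of the paper treats the further results of
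\cite{AL12} on counits. In Section \ref{section-non-compact} we drop the
assumptions that $X_2$ is proper and $E$ is perfect, in favour of a condition
on $E$ relative to $X_1$. As noted in \cite[\S1.2]{GL26}, the original proof
does not extend directly to non-perfect kernels. Finally, in Section
\ref{section-pushforward} we deduce \cite[Theorems 4.1 and 4.2]{AL12}, which
describe the counits when $E$ comes from a closed subscheme of
$X_1\times X_2$.

\section{Preliminaries}\label{section-preliminaries}

All schemes are separated and of finite type over an arbitrary field $k$. We
write $\Dqc(S)$ for the unbounded derived category of $\OO_S$-modules with
quasi-coherent cohomology. All complexes lie in these categories and all
functors are derived. Two morphisms of functors are \emph{isomorphic} if there
are isomorphisms between their sources and between their targets which make
the resulting square commute. By uniqueness of adjoints, the counit of a
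functor with its left (or right) adjoint is independent of all choices up to
isomorphism.

\subsection{Standard facts on derived functors}\label{section-facts}

Let $U\xrightarrow{g}T\xrightarrow{f}S$ be morphisms of schemes. We use the
following facts, all of which are also taken as known in \cite[\S2]{AL12}.

\begin{enumerate}
\item[(F1)] \emph{Inverse image.} The functors $f^*$ form a pseudofunctor with
values in symmetric monoidal categories \cite[\S3.6]{Lip09}. That is, each
$f^*$ is strong symmetric monoidal, $\id^*=\id$, and the isomorphisms
$g^*f^*\simeq(fg)^*$ are monoidal, associative and unital.

\item[(F2)] \emph{Direct image.} The functor $f_*$ is right adjoint to $f^*$,
with unit $\beta_f$ and counit $\gamma_f$. The isomorphism
$(fg)_*\simeq f_*g_*$ is conjugate to $g^*f^*\simeq(fg)^*$
\cite[\S3.2, \S3.6]{Lip09}.

\item[(F3)] \emph{Projection formula.} The morphism
$\alpha\colon M\otimes f_*N\to f_*(f^*M\otimes N)$ adjoint to
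\[
f^*(M\otimes f_*N)\simeq f^*M\otimes f^*f_*N
\xrightarrow{1\otimes\gamma_f}f^*M\otimes N
\]
is an isomorphism \cite[Prop.~3.9.4]{Lip09}. We also write $\alpha$ for the
version with the factors interchanged.

\item[(F4)] \emph{Flat base change.} Let $fh'=hf'$ be a fiber square with
$h\colon S'\to S$ flat. The morphism $h^*f_*\to f'_*h'^*$ adjoint to
$f'^*h^*f_*\simeq h'^*f^*f_*\xrightarrow{\gamma_f}h'^*$ is an isomorphism
\cite[Theorem 3.10.3]{Lip09}.

\item[(F5)] \emph{Duality.} If $f$ is proper, $f_*$ has a right adjoint $f^!$
with counit $\epsilon_f$. If $f$ is also flat and $\omega=f^!\OO_S$, then
\[
f_*(f^*A\otimes\omega)\xrightarrow{\alpha^{-1}}A\otimes f_*\omega
\xrightarrow{1\otimes\epsilon_f}A
\]
is the counit of an adjunction $f_*\dashv f^*(-)\otimes\omega$
\cite[\S\S4--5]{Nee96}, and also of an adjunction
$f_*(-\otimes\omega)\dashv f^*$ \cite[Lemma 2.1.10]{AIL11},
\cite[Theorem 3.3]{BDS16}.
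\end{enumerate}

Fact (F5) serves only to say what the counits of a Fourier-Mukai transform
are. Its second half is also reproved below, as a special case of Lemma
\ref{lemma-adjunction}.

\subsection{Maps over a morphism of schemes}

\begin{defn}
Let $M\in\Dqc(S)$ and $N\in\Dqc(T)$. A \emph{map $\varphi\colon M\to N$ over
$f\colon T\to S$} is a morphism $\varphi^\sharp\colon f^*M\to N$ or,
equivalently, its adjoint $\varphi^\flat\colon M\to f_*N$. We call $\varphi$ a
\emph{pull-map} if $\varphi^\sharp$ is an isomorphism, and a \emph{push-map}
if $\varphi^\flat$ is an isomorphism.
\end{defn}

Maps over an identity are ordinary morphisms, and push-maps over an identity
are isomorphisms. Let $\psi\colon N\to P$ be a map over $g$ and let
$\varphi'\colon M'\to N'$ be another map over $f$. We define $\psi\varphi$
over $fg$ and $\varphi\otimes\varphi'$ over $f$ by
\[
(fg)^*M\simeq g^*f^*M\to g^*N\to P,
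\qquad
f^*(M\otimes M')\simeq f^*M\otimes f^*M'\to N\otimes N'.
\]
Composition is associative because the isomorphisms $g^*f^*\simeq(fg)^*$ are
associative. Because they are monoidal, we have
\[
(\psi\otimes\psi')(\varphi\otimes\varphi')=\psi\varphi\otimes\psi'\varphi'.
\]
Because $f^*$ is symmetric monoidal, tensor products of maps over $f$ commute
with the associativity, unit and symmetry isomorphisms, and we omit brackets
as usual. These rules restate (F1), and we use them without comment.

Write $j_f\colon M\to f^*M$ for the pull-map with $j_f^\sharp=1$, and
$e_f\colon f_*N\to N$ for the push-map with $e_f^\flat=1$. For any map
$\varphi$ over $f$ and any morphism $n$ in $\Dqc(T)$ we then have
\[
\varphi=\varphi^\sharp j_f=e_f\varphi^\flat,
\qquad e_f=\gamma_f\,j_f,
\qquad e_f\,f_*(n)=n\,e_f.
\]
We also write $j_g$ for the pull-map $f^*M\to(fg)^*M$ given by
$g^*f^*\simeq(fg)^*$. By (F1), $j_{\id}=1$ and $j_hj_g=j_{gh}$. Fact (F2) says
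that $(fg)_*\simeq f_*g_*$ identifies $e_{fg}$ with $e_ge_f$.

\begin{lemma}\label{lemma-maps}
\leavevmode
\begin{enumerate}
\item\label{item-cancel}
Let $\chi\colon M\to P$ be a map over $fg$. Then $\chi$ factors uniquely
through any pull-map $M\to N$ over $f$, by a map over $g$. It also factors
uniquely through any push-map $N\to P$ over $g$, by a map over $f$.
\item\label{item-unique}
A composition of push-maps is a push-map. If $u$ and $v$ are push-maps over
the same morphism and with the same target, then $v=u\theta$ for a unique
isomorphism $\theta$.
\item\label{item-tensor}
The tensor product of two pull-maps is a pull-map. The tensor product of a
pull-map and a push-map, in either order, is a push-map.
\item\label{item-base-change}
In the setting of {\rm(F4)}, let $j\colon N\to N'$ be a pull-map over $h'$.
Then the map $m\colon h^*f_*N\to N'$ over $f'$ defined by $mj_h=je_f$ is a
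push-map.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to isomorphism, every pull-map is some $j_f$ and every push-map is some
$e_f$. So \eqref{item-cancel} is the pair of bijections
\[
\Hom((fg)^*M,P)\simeq\Hom(g^*f^*M,P)\simeq\Hom(f^*M,g_*P).
\]
By Yoneda's lemma, a map $M\to N$ over $f$ is a push-map exactly when it
represents the functor of maps to $N$ over $f$. With \eqref{item-cancel} this
gives \eqref{item-unique}. The first claim of \eqref{item-tensor} is clear.
The second is (F3), since $\alpha=(j_f\otimes e_f)^\flat$ by definition.
Likewise \eqref{item-base-change} is (F4), since for $j=j_{h'}$ the base
change morphism is by definition $m^\flat$.
\end{proof}

\section{Adjunction counits as morphisms of kernels}

\subsection{Compact case}\label{section-compact}

Let $X_1$ and $X_2$ be two schemes. Let $p,q$ be the projections of
$X_1\times X_2$ to its factors, $s,t$ those of $X_1\times X_1$, and
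$\Delta\colon X_1\to X_1\times X_1$ the diagonal. Define morphisms $a,b,c$ out
of $X_1\times X_2\times X_1$ and a morphism $d$ into it by
\begin{align*}
a(x,y,x')&=(x,y), & b(x,y,x')&=(x',y),\\
c(x,y,x')&=(x,x'), & d(x,y)&=(x,y,x).
\end{align*}
In \cite{AL12} the morphisms $p,q,a,b,c$ are called
$\pi_1,\pi_2,\pi_{12},\pi_{23},\pi_{13}$. The square $qa=qb$ is a fiber square
of flat morphisms, and
\[
sc=pa,\qquad tc=pb,\qquad cd=\Delta p,\qquad
ad=bd=\id,\qquad s\Delta=t\Delta=\id.
\]

For $E,F\in\Dqc(X_1\times X_2)$ and $K\in\Dqc(X_1\times X_1)$ we have the
Fourier-Mukai transforms
\[
\Phi_E=q_*(p^*(-)\otimes E),\qquad
\Psi_F=p_*(q^*(-)\otimes F),\qquad
\Phi_K=t_*(s^*(-)\otimes K).
\]
A morphism $n\colon K\to K'$ induces
$\Phi_n=t_*(1\otimes n)\colon\Phi_K\to\Phi_{K'}$. The \emph{convolution} of
$E$ and $F$ is $Q=c_*(a^*E\otimes b^*F)$. Its \emph{restriction to the
diagonal} is the morphism
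\[
r\colon\ Q\xrightarrow{c_*\beta_d}c_*d_*d^*(a^*E\otimes b^*F)
\simeq\Delta_*p_*(E\otimes F),
\]
where the isomorphism comes from the monoidal structure of $d^*$ and from the
equalities $ad=bd=\id$ and $cd=\Delta p$. In other words, $r$ is
$c_*\bigl((j_d\otimes j_d)^\flat\bigr)$ followed by
$c_*d_*\simeq\Delta_*p_*$. The latter isomorphism identifies $e_de_c$ with
$e_pe_\Delta$, so
\begin{equation}\label{eqn-r}
e_p\,e_\Delta\,r=(j_d\otimes j_d)\,e_c.
\end{equation}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 3.1]{AL12}}]\label{theorem-left}
Let $X_2$ be proper and let $E$ be a perfect complex on $X_1\times X_2$. Put
$\omega=p^!\OO_{X_1}$ and $F=E^\vee\otimes\omega$. Then $\Psi_F$ is left
adjoint to $\Phi_E\colon\Dqc(X_1)\to\Dqc(X_2)$, and the counit
$\Psi_F\Phi_E\to\id$ is isomorphic to the morphism of Fourier-Mukai transforms
induced by
\[
Q\xrightarrow{\ r\ }\Delta_*p_*(E\otimes E^\vee\otimes\omega)
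\xrightarrow{\Delta_*p_*(\ev\otimes1)}\Delta_*p_*\omega
\xrightarrow{\Delta_*\epsilon_p}\Delta_*\OO_{X_1}.
\]
\end{theorem}

We deduce it from a statement in which nothing is assumed proper or perfect.

\begin{prps}\label{prps-key}
Let $E,F\in\Dqc(X_1\times X_2)$ and let
$\tau\colon p_*(E\otimes F)\to\OO_{X_1}$ be any morphism. Define
$\varepsilon_\tau\colon\Psi_F\Phi_E\to\id$ on $A\in\Dqc(X_1)$ to be
\[
p_*\bigl(q^*q_*(p^*A\otimes E)\otimes F\bigr)
\xrightarrow{p_*(\gamma_q\otimes1)}p_*(p^*A\otimes E\otimes F)
\xrightarrow{\alpha^{-1}}A\otimes p_*(E\otimes F)
\xrightarrow{1\otimes\tau}A.
\]
Then $\varepsilon_\tau$ is isomorphic to the morphism of Fourier-Mukai
transforms induced by $\Delta_*\tau\circ r\colon Q\to\Delta_*\OO_{X_1}$.
\end{prps}

\begin{proof}
Put $G=p^*A\otimes E$ and $\tilde G=(pa)^*A\otimes a^*E$. The integrand of the
introduction is $\tilde G\otimes b^*F$, and setting $x=x'$ is the map
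\[
\delta=j_d\otimes j_d\otimes j_d\colon\ \tilde G\otimes b^*F\to G\otimes F
\]
over $d$. Lemma \ref{lemma-maps}\eqref{item-base-change}, applied to the
square $qa=qb$, gives a push-map $m\colon q^*q_*G\to\tilde G$ over $b$ with
$mj_q=(j_a\otimes j_a)e_q$. By parts \eqref{item-unique} and
\eqref{item-tensor} of the same lemma, the following are push-maps:
\begin{align*}
v&=(m\otimes j_b)\,e_p\colon\ \Psi_F\Phi_E(A)\to\tilde G\otimes b^*F
&&\text{over }pb,\\
u&=(j_c\otimes e_c)\,e_t\colon\ \Phi_Q(A)\to\tilde G\otimes b^*F
&&\text{over }tc=pb,\\
w&=(j_\Delta\otimes e_\Delta)\,e_t\colon\ \Phi_{\Delta_*B}(A)\to A\otimes B
&&\text{over }t\Delta=\id.
\end{align*}
Here $B\in\Dqc(X_1)$ is arbitrary. Thus $w$ is an isomorphism, natural in $A$
and $B$, and $v=u\theta$ for a unique isomorphism
$\theta\colon\Psi_F\Phi_E(A)\to\Phi_Q(A)$. Since $u$ and $v$ are natural in
$A$ and $u$ can be cancelled, $\theta$ is natural in $A$.

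We claim that both squares of the following diagram commute:
\[
\xymatrix@C=4.5em{
\Psi_F\Phi_E(A)\ar[r]^-{v}\ar[d]_{p_*(\gamma_q\otimes1)}
&\tilde G\otimes b^*F\ar[d]^{\delta}
&\Phi_Q(A)\ar[l]_-{u}\ar[d]^{w\,\Phi_r}\\
p_*(G\otimes F)\ar[r]_-{e_p}
&G\otimes F
&A\otimes p_*(E\otimes F).\ar[l]^-{j_p\otimes e_p}
}
\]
For the left square, $ad=\id$ gives $(j_d\otimes j_d)mj_q=e_q=\gamma_qj_q$,
and so $(j_d\otimes j_d)m=\gamma_q$. Since also $bd=\id$, we get
\[
\delta v=(\gamma_q\otimes1)\,e_p=e_p\,p_*(\gamma_q\otimes1).
\]
For the right square, \eqref{eqn-r} and $\Delta p=cd$ give
\[
(j_p\otimes e_p)\,w\,\Phi_r
=(j_{\Delta p}\otimes e_pe_\Delta r)\,e_t
=\bigl(j_{cd}\otimes(j_d\otimes j_d)e_c\bigr)\,e_t
=\delta u.
\]

Now $v=u\theta$ and $j_p\otimes e_p=e_p\alpha$. Cancelling the push-map $e_p$
we obtain $p_*(\gamma_q\otimes1)=\alpha\,w\,\Phi_r\,\theta$. By naturality of
$w$ in $B$,
\[
\varepsilon_\tau=(1\otimes\tau)\,w\,\Phi_r\,\theta
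=w\,\Phi_{\Delta_*\tau\circ r}\,\theta.\qedhere
\]
\end{proof}

The equality $(j_d\otimes j_d)m=\gamma_q$ obtained along the way is the
counterpart of \cite[Lemma 3.2]{AL12}.

\begin{proof}[Proof of Theorem \ref{theorem-left}]
The functors $p^*$, $(-)\otimes E$ and $q_*$ have left adjoints
$p_*(-\otimes\omega)$, $(-)\otimes E^\vee$ and $q^*$, with counits given by
(F5), $\ev$ and $\gamma_q$. Composing these adjunctions gives
$\Psi_F\dashv\Phi_E$, with counit
\[
(1\otimes\epsilon_p)\circ\alpha^{-1}\circ p_*(1\otimes\ev\otimes1)
\circ p_*(\gamma_q\otimes1).
\]
By naturality of $\alpha$ this is $\varepsilon_\tau$ for
$\tau=\epsilon_p\circ p_*(\ev\otimes1)$. Apply Proposition \ref{prps-key}.
\end{proof}

The right adjoint is another instance of the same proposition.

\begin{theorem}[{\cite[Theorem 3.2]{AL12}}]\label{theorem-right}
With $X_2$, $E$ and $\omega$ as in Theorem \ref{theorem-left}, put
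$F'=\omega\otimes E^\vee$. Then $\Phi_{F'}$ is right adjoint to
$\Psi_E\colon\Dqc(X_2)\to\Dqc(X_1)$, and the counit $\Psi_E\Phi_{F'}\to\id$ is
isomorphic to the morphism of Fourier-Mukai transforms induced by
\[
c_*(a^*F'\otimes b^*E)\xrightarrow{\ r\ }
\Delta_*p_*(\omega\otimes E^\vee\otimes E)
\xrightarrow{\Delta_*p_*(1\otimes\ev)}\Delta_*p_*\omega
\xrightarrow{\Delta_*\epsilon_p}\Delta_*\OO_{X_1}.
\]
\end{theorem}

\begin{proof}
The functors $q^*$, $(-)\otimes E$ and $p_*$ have right adjoints $q_*$,
$(-)\otimes E^\vee$ and $p^*(-)\otimes\omega$, with counits given by
$\gamma_q$, $\ev$ and (F5). As above, the counit of the composite adjunction
is $\varepsilon_\tau$ for the pair $(F',E)$ and
$\tau=\epsilon_p\circ p_*(1\otimes\ev)$. Apply Proposition \ref{prps-key}.
\end{proof}

\subsection{Non-compact case}\label{section-non-compact}

Proposition \ref{prps-key} holds for any $X_2$. To use it when $X_2$ is not
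proper we only need a criterion for $\varepsilon_\tau$ to be a counit.
Adjoints of Fourier-Mukai transforms under hypotheses like the ones below are
known, see \cite[\S3]{Bal09} and \cite{Riz17}. We include a proof because we
need the formula for the counit. The reduction to perfect complexes is
Neeman's method \cite{Nee96}. It uses two more standard facts from that paper:
direct images commute with direct sums, and $\Dqc$ is generated by the perfect
complexes under cones and direct sums.

\begin{lemma}\label{lemma-adjunction}
Let $p\colon V\to X$ be any morphism of schemes. Let $E,F\in\Dqc(V)$ and
$\tau\colon p_*(E\otimes F)\to\OO_X$ satisfy:
\begin{enumerate}
\item[(a)] for every $G\in\Dqc(V)$, the map
$n\mapsto\tau\circ p_*(1\otimes n)$ is a bijection
$\Hom(G,F)\to\Hom(p_*(E\otimes G),\OO_X)$;
\item[(b)] $p_*(E\otimes P)$ is perfect for every perfect $P$.
\end{enumerate}
Then $p_*(-\otimes F)$ is left adjoint to $p^*(-)\otimes E$ with counit
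$(1\otimes\tau)\alpha^{-1}$. The same conclusion holds with $E$ and $F$
interchanged.
\end{lemma}

\begin{proof}
Put $\kappa=(e_p\otimes e_p)^\flat\colon p_*E\otimes p_*F\to p_*(E\otimes F)$.
For any map $\varphi\colon B\to F$ over $p$ we have
$p_*(1\otimes\varphi^\sharp)\,\alpha=\kappa\,(1\otimes\varphi^\flat)$, since
composing either side with $e_p$ gives $e_p\otimes\varphi$. Hence (a) for the
objects $G=p^*B$ says that $\tau\kappa$ identifies $p_*F$ with the dual of
$p_*E$, which is perfect by (b).

For $P$ perfect, the pair $(E\otimes P^\vee,\,P\otimes F)$ with the morphism
$\tau\circ p_*(1\otimes\ev\otimes1)$ again satisfies (a) and (b), because
$\Hom(G,P\otimes F)\simeq\Hom(P^\vee\otimes G,F)$. We call it the twist of
$(E,F)$ by $P$. Thus:
\begin{itemize}
\item[$(*)$] for every twist of $(E,F)$, the morphism $\tau\kappa$ is a
perfect pairing of perfect complexes.
\end{itemize}
Replacing $P$ by $P^\vee$ shows that $(*)$ is symmetric in $E$ and $F$. So it
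suffices to deduce from $(*)$ that
\[
\lambda_G\colon\Hom(G,p^*A\otimes E)\to\Hom(p_*(G\otimes F),A),
\qquad n\mapsto(1\otimes\tau)\,\alpha^{-1}\,p_*(n\otimes1)
\]
is bijective for all $G$ and $A$. Both sides are cohomological functors of $G$
which take direct sums to products, so we may assume that $G=P$ is perfect. By
naturality of $\alpha$, the bijection
$\Hom(P,p^*A\otimes E)\simeq\Hom(\OO_V,p^*A\otimes E\otimes P^\vee)$ turns
$\lambda_P$ into the map $\lambda_{\OO_V}$ of the twist by $P$. So we may
assume that $G=\OO_V=p^*\OO_X$.

By Lemma \ref{lemma-maps}, the equation $nj_p=(j_p\otimes e_p)n'$ is a
bijection between morphisms $n\colon\OO_V\to p^*A\otimes E$ and
$n'\colon\OO_X\to A\otimes p_*E$. We have
$p_*(n\otimes1)=\alpha\,(1\otimes\kappa)(n'\otimes1)$, since composing either
side with $e_p$ gives $nj_p\otimes e_p$. Therefore
$\lambda_{\OO_V}(n)=(1\otimes\tau\kappa)(n'\otimes1)$. By $(*)$, this is a
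bijection $\Hom(\OO_X,A\otimes p_*E)\to\Hom(p_*F,A)$.
\end{proof}

For $p$ proper and flat, the case $E=\OO_V$, $F=p^!\OO_X$, $\tau=\epsilon_p$
is the second half of (F5). We now return to the projection
$p\colon X_1\times X_2\to X_1$.

\begin{cor}\label{cor-general}
Let $E,F\in\Dqc(X_1\times X_2)$ and $\tau$ satisfy {\rm(a)} and {\rm(b)}. Then
$\Psi_F\dashv\Phi_E$, and the counit is isomorphic to the morphism of
Fourier-Mukai transforms induced by $\Delta_*\tau\circ r$. The same holds with
$E$ and $F$ interchanged.
\end{cor}

\begin{proof}
Compose the adjunction of Lemma \ref{lemma-adjunction} with $q^*\dashv q_*$.
The counit of the composite is $\varepsilon_\tau$, so Proposition
\ref{prps-key} applies.
\end{proof}

\section{Counits for the pushforward kernels}\label{section-pushforward}

Let $X_1$ and $X_2$ be arbitrary, and let
$i\colon Z\hookrightarrow X_1\times X_2$ be a closed subscheme such that
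$p_Z=pi$ is proper. In $X_1\times X_2\times X_1$ consider the subschemes
\[
Z_1=a^{-1}(Z),\qquad Z_2=b^{-1}(Z),\qquad Z'=Z_1\cap Z_2,
\]
with inclusions $i_1$, $i_2$ and $i'$. Let $g_1,g_2$ be the inclusions of $Z'$
into $Z_1,Z_2$. Let $a_Z\colon Z_1\to Z$, $b_Z\colon Z_2\to Z$ and
$d'\colon Z\to Z'$ be the restrictions of $a$, $b$ and $d$. Then $i'd'=di$ and
$a_Zg_1d'=b_Zg_2d'=\id$. The \emph{K\"unneth map} \cite[\S3.10]{Lip09} of the
square $i_1g_1=i_2g_2$ is, by its definition,
\[
(j_{g_1}e_{i_1}\otimes j_{g_2}e_{i_2})^\flat\colon\
i_{1*}M_1\otimes i_{2*}M_2\to i'_*(g_1^*M_1\otimes g_2^*M_2).
\]
For $E_Z,F_Z\in\Dqc(Z)$ let $r_Z$ be the composition
\begin{align*}
Q_Z=c_*(i_{1*}a_Z^*E_Z\otimes i_{2*}b_Z^*F_Z)
&\xrightarrow{\text{K\"unneth}}
c_*i'_*(g_1^*a_Z^*E_Z\otimes g_2^*b_Z^*F_Z)\\
&\xrightarrow{\ \beta_{d'}\ }
c_*i'_*d'_*d'^*(g_1^*a_Z^*E_Z\otimes g_2^*b_Z^*F_Z)\\
&\ \simeq\ \Delta_*p_{Z*}(E_Z\otimes F_Z).
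\end{align*}
The isomorphism is built as in the definition of $r$, using
$ci'd'=\Delta p_Z$. As in \eqref{eqn-r}, this definition amounts to
\begin{equation}\label{eqn-rZ}
e_{p_Z}\,e_\Delta\,r_Z=(j_{g_1d'}e_{i_1}\otimes j_{g_2d'}e_{i_2})\,e_c.
\end{equation}

\begin{theorem}[{\cite[Theorems 4.1 and 4.2]{AL12}}]\label{theorem-pushforward}
Let $E_Z$ be a complex on $Z$ with bounded coherent cohomology such that
$E=i_*E_Z$ is perfect. Put $F_Z=\RHom(E_Z,p_Z^!\OO_{X_1})$ and $F=i_*F_Z$.
Then $\Psi_F\dashv\Phi_E$, and the counit is isomorphic to the morphism of
Fourier-Mukai transforms induced by
\[
Q_Z\xrightarrow{\ r_Z\ }\Delta_*p_{Z*}(E_Z\otimes F_Z)
\xrightarrow{\Delta_*p_{Z*}\ev}\Delta_*p_{Z*}p_Z^!\OO_{X_1}
\xrightarrow{\Delta_*\epsilon_{p_Z}}\Delta_*\OO_{X_1}.
\]
Moreover $\Psi_E\dashv\Phi_F$, and the counit has the same description with
$E_Z$ and $F_Z$ interchanged.
\end{theorem}

\begin{proof}
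The complex $p_Z^!\OO_{X_1}$ is bounded below, so $F_Z\in\Dqc(Z)$
\cite[Prop.~II.3.3]{Har66}. Put $\tau_Z=\epsilon_{p_Z}\circ p_{Z*}(\ev)$.
Define $\rho\colon p_*(E\otimes F)\to p_{Z*}(E_Z\otimes F_Z)$ by
$e_{p_Z}\rho=(e_i\otimes e_i)e_p$, and put $\tau=\tau_Z\rho$. We first check
that $(E,F,\tau)$ satisfies (a) and (b).

Morphisms $G\to F$ are the $\varphi^\flat$ for maps $\varphi\colon G\to F_Z$
over $i$. By the definition of $F_Z$ and $p_Z^!$, the rule
$\varphi\mapsto\tau_Z\circ p_{Z*}(1\otimes\varphi^\sharp)$ is a bijection from
these maps to $\Hom(p_{Z*}(E_Z\otimes i^*G),\OO_{X_1})$. By Lemma
\ref{lemma-maps} there is an isomorphism
$\sigma\colon p_*(E\otimes G)\to p_{Z*}(E_Z\otimes i^*G)$ with
$e_{p_Z}\sigma=(e_i\otimes j_i)e_p$. We have
$\rho\,p_*(1\otimes\varphi^\flat)=p_{Z*}(1\otimes\varphi^\sharp)\,\sigma$,
since composing either side with $e_{p_Z}$ gives $(e_i\otimes\varphi)e_p$.
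This proves (a).

If $P$ is perfect, then so is $E\otimes P\simeq i_*(E_Z\otimes i^*P)$. As $p$
is flat and $i$ is a closed immersion, $E_Z\otimes i^*P$ has bounded coherent
cohomology and finite Tor-dimension over $X_1$. The direct image of such a
complex under a proper morphism to $X_1$ is perfect \cite[Prop.~4.8]{Ill71}.
In view of $\sigma$, this proves (b).

By Corollary \ref{cor-general} the counit is induced, up to isomorphism, by
$\Delta_*\tau_Z\circ\Delta_*\rho\circ r$. It remains to identify
$\Delta_*\rho\circ r$ with $r_Z$. Since $a$ and $b$ are flat, Lemma
\ref{lemma-maps}\eqref{item-base-change} gives push-maps
$m_1\colon a^*E\to a_Z^*E_Z$ over $i_1$ and $m_2\colon b^*F\to b_Z^*F_Z$ over
$i_2$, with $m_1j_a=j_{a_Z}e_i$ and $m_2j_b=j_{b_Z}e_i$. They define an
isomorphism $\mu=c_*(m_1^\flat\otimes m_2^\flat)\colon Q\to Q_Z$. The maps
$j_{g_1d'}m_1$ and $e_ij_d$ over $di$ are equal, since both become $e_i$ when
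precomposed with the pull-map $j_a$. In the same way $j_{g_2d'}m_2=e_ij_d$. So
\eqref{eqn-rZ} and \eqref{eqn-r} give
\[
e_{p_Z}e_\Delta\,r_Z\,\mu
=(e_i\otimes e_i)(j_d\otimes j_d)\,e_c
=(e_i\otimes e_i)\,e_pe_\Delta\,r
=e_{p_Z}e_\Delta\,(\Delta_*\rho)\,r.
\]
Cancelling the push-map $e_{p_Z}e_\Delta$ yields
$r_Z\,\mu=\Delta_*\rho\circ r$, as required.

This last computation holds for any two objects of $\Dqc(Z)$, and $\rho$
commutes with interchanging the factors. The second assertion therefore follows
from the second assertion of Corollary \ref{cor-general}.
\end{proof}

The perfectness of $E$ was used only to know that $E_Z$ has finite
Tor-dimension over $X_1$, so the theorem holds under this weaker assumption.
In \cite{AL12} the subscheme $Z$ is also taken to be proper over $X_2$, in
order to work with bounded coherent complexes. Our isomorphisms of functors
are defined on the whole of $\Dqc(X_1)$, so they restrict to any full
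subcategory which the functors preserve.

\end{document}
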